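\documentclass[12pt]{amsart}
\usepackage[margin=23mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}_{1,\alpha}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hn}{\widehat{\nu}}

\title[The nonlocal Neumann problem on the half-line]
{A short approach to the nonlocal Neumann problem on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bogdan, Fafu{\l}a and Sztonyk proved a Hardy inequality for the
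Servadei--Valdinoci process of the half-line, determined its lifetime, and
showed that its Green operator solves the nonlocal Neumann problem. We give
short proofs of the three theorems. The main step is Dynkin's formula for the
function $|x|^{(\alpha-1)/2}$, and no heat kernel estimates are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

\subsection{Motivation}

Let $0<\alpha<2$, $D=(0,\infty)$, $\R_*=\R\setminus\{0\}$, and
\[
\nu(x,y)=\A|x-y|^{-1-\alpha},\qquad
\A=\frac{2^\alpha\Gamma((\alpha+1)/2)}{\sqrt\pi\,|\Gamma(-\alpha/2)|},\qquad
\nu(x,B)=\int_B\nu(x,y)\dd y .
\]
The Neumann problem of Dipierro, Ros-Oton and Valdinoci \cite{DRV} couples the
fractional Laplacian in $D$ with a nonlocal normal derivative outside $D$:
\begin{align*}
(-\Delta)^{\alpha/2}u(x)&=\mathrm{p.v.}\int_\R(u(x)-u(y))\nu(x,y)\dd y, && x>0,\\
\mathcal N_{\alpha/2}u(x)&=\int_D(u(x)-u(y))\nu(x,y)\dd y, && x<0.
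\end{align*}
We write $Lu=-(-\Delta)^{\alpha/2}u$ on $D$ and $Lu=-\mathcal N_{\alpha/2}u$ on
$(-\infty,0)$. The associated quadratic form goes back to Servadei and
Valdinoci \cite{SV}.

Bogdan, Fafu{\l}a and Sztonyk \cite{BFS} studied the Markov process $X$ on
$\R_*$ governed by $L$, which they named the Servadei--Valdinoci process. In
$D$ it moves as the isotropic $\alpha$-stable process, up to and including the
jump out of $D$. It rests at a point $x<0$ for an exponential time of rate
$\nu(x,D)$ and then jumps into $D$ with density $\nu(x,y)/\nu(x,D)$. It is
killed when its changes of sign accumulate. Vondra\v{c}ek \cite{V} had
considered a version with another clock. For the process with the time outside
$D$ deleted, Kim, Song and Vondra\v{c}ek \cite{KSV} decided by the Lamperti
transform whether the origin is reached. Solutions of $Lu=0$ are classified
in \cite{DRVW}.

In \cite{BFS}, the Hardy inequality and the finiteness of the Green operator
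are deduced from the derivative at $t=0$ of the semigroup of $X$ on power
functions. Finding this derivative requires sharp bounds for the Dirichlet heat
kernel and a long series of integral estimates. The lifetime is treated
separately, through moments of return positions and return times.

We avoid both computations. The proofs need only an inequality \emph{integrated}
in time, Proposition~\ref{p:key}, and this follows from Dynkin's formula and
Fatou's lemma. It contains the finiteness of the Green operator, and it gives
the Hardy inequality and, for $\alpha\ne1$, the behavior of $X$ at its
lifetime. We also build $X$ from the path of a single stable process, so that
no concatenation theorem is needed for the strong Markov property.

Several ingredients are borrowed. The substitution in Lemma~\ref{l:power} is
from Bogdan, Burdzy and Chen \cite[Section~5]{BBC}. The passage from a
supermedian function to a Hardy inequality is that of Bogdan, Dyda and Kim
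\cite{BDK}; see also Fitzsimmons \cite{Fi}. Lemma~\ref{l:pv} is due to
Kwa\'snicki \cite{Kw}. The perturbation series, the exponent $(\alpha-1)/2$, the
embedded multiplicative random walk, supermartingale convergence and Dynkin's
characteristic operator all appear in \cite{BFS}. No result of \cite{BFS} is
used in our proofs. The description of the Dirichlet form and of its domain
given there is not part of the three theorems below, and we do not reprove it.

Section~\ref{s:process} contains the construction of $X$ and the key
inequality. Sections~\ref{s:life}, \ref{s:hardy} and \ref{s:neumann} treat the
lifetime, the Hardy inequality and the Neumann problem.

\subsection{Main results}

Let $R_\infty$ be the lifetime of $X$. Functions on $\R_*$ are Borel and are set
to zero at the cemetery. Put
\[
K_tf(x)=\mE_xf(X_t),\qquad Gf=\int_0^\infty K_tf\dd t,\qquad
\E[u]=\sup_{t>0}\frac1t\langle u-K_tu,u\rangle_{L^2(\R)} ,
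\]
and
\[
\mathcal C_\alpha=\A\Big[\frac1\alpha-
\frac{\Gamma(\frac{\alpha+1}2)^2}{\Gamma(\alpha+1)}\Big],\qquad
\mathcal D_\alpha=\A\int_0^1\frac{(1-t^{(\alpha-1)/2})^2}{(1-t)^{1+\alpha}}\dd t .
\]
The following are Theorems 1.1--1.3 of \cite{BFS}.

\begin{theorem}[Hardy inequality]\label{t:hardy}
If $\alpha\ne1$, then $\mathcal C_\alpha$ and $\mathcal D_\alpha$ are positive,
and every $u\in L^2(\R)$ satisfies
\[
\E[u]\ge(\mathcal C_\alpha+\mathcal D_\alpha)\int_D\frac{u(x)^2}{|x|^\alpha}\dd x
+\mathcal C_\alpha\int_{D^c}\frac{u(x)^2}{|x|^\alpha}\dd x .
\]
\end{theorem}

\begin{theorem}[Lifetime]\label{t:life}
Let $x\ne0$. With $\mP_x$-probability one:
\begin{enumerate}
\item for $\alpha<1$, $R_\infty=\infty$ and $|X_t|\to\infty$ as $t\to\infty$;
\item for $\alpha>1$, $0<R_\infty<\infty$ and $X_t\to0$ as $t\uparrow R_\infty$;
\item for $\alpha=1$, $R_\infty=\infty$, $\liminf_{t\to\infty}|X_t|=0$ and
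$\limsup_{t\to\infty}|X_t|=\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Neumann problem]\label{t:neumann}
If $\alpha\ne1$ and $f\in C_c(\R_*)$, then $G|f|$ is finite on $\R_*$, and
$u=Gf$ satisfies
\[
(-\Delta)^{\alpha/2}u(x)=f(x)\quad\text{for all }x>0,\qquad
\mathcal N_{\alpha/2}u(x)=f(x)\quad\text{for all }x<0 .
\]
\end{theorem}

\subsection{Isotropic \texorpdfstring{$\alpha$}{alpha}-stable L\'evy process}

Let $Y$ be the L\'evy process with characteristic exponent $|\xi|^\alpha$,
started at $x$ under $\mP_x$. Let $(\F_t)$ be its usual filtration and $\tau_B$
its first exit time from $B$. We use the following classical facts.

\begin{itemize}
\item[(S1)] The increments of $Y$ after a finite stopping time $T$ are
independent of $\F_T$ and have the original law. If bounded stopping times
$T_m$ increase to $T<\infty$, then $Y_{T_m}\to Y_T$ a.s.\
(quasi-left-continuity). For $k>0$, the process $kY_{k^{-\alpha}t}$ is a copy of
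$Y$ started at $kx$. The jumps of $Y$ form a Poisson point process with
intensity $\mathrm{d}t\,\nu(0,z)\dd z$. For $g\in C_c^\infty(\R)$ and bounded
$T$, Dynkin's formula holds:
\[
\mE_xg(Y_T)+\mE_x\int_0^T(-\Delta)^{\alpha/2}g(Y_s)\dd s=g(x).
\]
See \cite{Sato,BBK}.

\item[(S2)] Let $x>0$. Then $0<\tau_D<\infty$ and $Y_{\tau_D}<0$ a.s. The process
killed at $\tau_D$ has a symmetric transition density $p^D_t$. The pair
$(\tau_D,Y_{\tau_D})$ has density $\int_Dp_t^D(x,z)\nu(z,y)\dd z$ on
$\{t>0,\ y<0\}$, by the Ikeda--Watanabe formula \cite{IW}. The ratio
$|Y_{\tau_D}|/x$ has density
\begin{equation}\label{e:exit}
\pi^{-1}\sin(\pi\alpha/2)\,v^{-\alpha/2}(1+v)^{-1},\qquad v>0;
\end{equation}
see \cite[(3.40)]{Bo}.

\item[(S3)] For $\tau=\tau_{(x-r,x+r)}$ we have $0<\mE_x\tau<\infty$, and
$Y_\tau-x$ has density
\[
\A\,\mE_x\tau\;|z|^{-1}(z^2-r^2)^{-\alpha/2},\qquad |z|>r;
\]
see \cite{BGR,Ge}.
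\end{itemize}

\section{The Servadei--Valdinoci process}\label{s:process}

\subsection{Construction of the process}

We let $X$ copy the increments of $Y$ while $X$ is positive, and ignore them
while $X$ is negative, until a jump of $Y$ is large enough to bring $X$ back to
$D$. Precisely, let $R_0=0$ and $X_0=Y_0=x\ne0$. Given $R_n$ and $z=X_{R_n}$,
proceed as follows.
\begin{itemize}
\item If $z>0$, let $R_{n+1}=\inf\{t>R_n:z+Y_t-Y_{R_n}\le0\}$, and put
$X_t=z+Y_t-Y_{R_n}$ for $R_n\le t\le R_{n+1}$.
\item If $z<0$, let $R_{n+1}=\inf\{t>R_n:Y_t-Y_{t-}>|z|\}$. Put $X_t=z$ for
$R_n\le t<R_{n+1}$, and $X_t=z+Y_t-Y_{t-}$ at $t=R_{n+1}$.
\end{itemize}
Almost surely, $R_n<R_{n+1}<\infty$ and $X$ changes sign at $R_{n+1}$. At
$R_\infty=\lim R_n>0$ we send $X$ to the cemetery. The paths are
right-continuous.

For a stopping time $T$, on $\{T<R_\infty\}$, the path of $X$ after $T$ is
produced by the same rule from $X_T$ and the increments of $Y$ after $T$. Hence
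$X$ is strong Markov by (S1). It also inherits the scaling of $Y$.

For $x>0$ we have $R_1=\tau_D$ and $X=Y$ on $[0,R_1]$. For $x<0$, the Poisson
structure of the jumps shows that $R_1$ is exponential with rate $\nu(x,D)$, and
that $X_{R_1}$ is independent of $R_1$, with density $\nu(x,y)/\nu(x,D)$ on $D$.
Thus $X$ is the process described in the introduction.

\subsection{Transition semigroup of the process}

\begin{lemma}\label{l:sym}
For $t>0$, the measure $K_t(x,\mathrm{d}y)\dd x$ on $\R_*\times\R_*$ is symmetric.
\end{lemma}

\begin{proof}
Let $\hP_tf(x)=\mE_x[f(X_t);\,t<R_1]$. This equals $\int_Dp_t^D(x,y)f(y)\dd y$
for $x>0$, and $e^{-t\nu(x,D)}f(x)$ for $x<0$. Let
$\hn(x,\mathrm{d}y)=\ind_{\{xy<0\}}\nu(x,y)\dd y$. Both kernels are symmetric
with respect to Lebesgue measure. For either sign of $x$, the law of
$(R_1,X_{R_1})$ is $(\hP_t\hn)(x,\mathrm{d}y)\dd t$. Splitting according to the
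events $\{R_n\le t<R_{n+1}\}$ and using the Markov property at $R_1,\dots,R_n$,
we get
\begin{equation}\label{e:series}
K_t=\hP_t+\sum_{n=1}^\infty\ \int_{0<t_1<\dots<t_n<t}
\hP_{t_1}\hn\hP_{t_2-t_1}\hn\cdots\hn\hP_{t-t_n}\dd t_1\cdots\mathrm{d}t_n .
\end{equation}
Taking the adjoint reverses each product, and the substitution
$t_i\mapsto t-t_{n+1-i}$ restores it.
\end{proof}

The series \eqref{e:series} is the definition of $K_t$ in \cite{BFS}, so the two
constructions give the same semigroup and the same law on paths.

\subsection{An excessive function}

For $\alpha\ne1$ and $x\in\R_*$, let
\[
\beta=\frac{\alpha-1}2,\qquad h(x)=|x|^\beta,\qquad
q(x)=\big(\mathcal C_\alpha+\mathcal D_\alpha\ind_D(x)\big)|x|^{-\alpha}.
\]
Since $-1<\beta<\alpha$, we have $\int_\R h(y)(1+|y|)^{-1-\alpha}\dd y<\infty$.

\begin{lemma}\label{l:power}
For $\alpha\ne1$ we have $\mathcal C_\alpha>0$, $\mathcal D_\alpha>0$, and
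$Lh=-qh$ on $\R_*$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to compute $Lh(\pm1)$. We have $-Lh(-1)=I_+$ and
$-Lh(1)=I_++I_-$, where
\[
I_\pm=\A\;\mathrm{p.v.}\int_0^\infty\frac{1-t^\beta}{|1\pm t|^{1+\alpha}}\dd t .
\]
The substitution $t\mapsto1/t$ turns the integral over $(1,\infty)$ into one over
$(0,1)$, with numerator $(1-t^{-\beta})t^{\alpha-1}=t^{2\beta}-t^\beta$. Hence
\begin{equation}\label{e:fold}
I_\pm=\A\int_0^1\frac{(1-t^\beta)^2}{(1\pm t)^{1+\alpha}}\dd t>0 .
\end{equation}
In $I_-$, the substitution moves the cutoff $1+\varepsilon$ to
$1-\varepsilon+O(\varepsilon^2)$. The integrand is $O(\varepsilon^{-\alpha})$
there, so the principal value is not affected. Thus $I_-=\mathcal D_\alpha$. In
the definition of $I_+$, Euler's beta integral with
$\beta+1=\alpha-\beta=(\alpha+1)/2$ gives $I_+=\mathcal C_\alpha$.
\end{proof}

\begin{proposition}\label{p:key}
For $\alpha\ne1$ and $t\ge0$,
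\begin{equation}\label{e:key}
K_th+\int_0^tK_s(qh)\dd s\le h\qquad\text{on }\R_* .
\end{equation}
In particular, $K_th\le h$ and $G(qh)\le h$.
\end{proposition}

\begin{proof}
Let $M_t=h(X_t)+\int_0^t(qh)(X_s)\dd s\ge0$. We first show that
\begin{equation}\label{e:one}
\mE_xM_{t\wedge R_1}\le h(x),\qquad x\ne0,\ t\ge0 .
\end{equation}
For $x<0$ there is equality, by Lemma~\ref{l:power} and
\[
\mE_xh(X_{t\wedge R_1})-h(x)=\mP_x(R_1\le t)\,\frac{Lh(x)}{\nu(x,D)}
=\mE_x[t\wedge R_1]\,Lh(x).
\]
Let $x>0$. Choose $g_m\in C_c^\infty(\R_*)$ with $0\le g_m\le h$ and $g_m=h$ on
$\{1/m\le|y|\le m\}$. On $(1/m,m)$ we then have $Lg_m\le Lh=-qh$. For large $m$,
Dynkin's formula at $T_m=t\wedge\tau_{(1/m,m)}$ gives
\[
\mE_xg_m(Y_{T_m})+\mE_x\int_0^{T_m}(qh)(Y_s)\dd s\le h(x).
\]
By quasi-left-continuity, $T_m\uparrow t\wedge\tau_D$ and
$Y_{T_m}\to Y_{t\wedge\tau_D}$ a.s. The last limit is nonzero by (S2), so
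$g_m(Y_{T_m})\to h(Y_{t\wedge\tau_D})$. Fatou's lemma yields \eqref{e:one}.

On $\{R_n\le t\}$, apply \eqref{e:one} to the process restarted at $R_n$, with
$t-R_n$ in place of $t$. This gives
$\mE_xM_{t\wedge R_{n+1}}\le\mE_xM_{t\wedge R_n}$, and therefore
$\mE_xM_{t\wedge R_n}\le h(x)$ for all $n$. Since $h(X_t)=0$ for
$t\ge R_\infty$, we have $M_t\le\liminf_nM_{t\wedge R_n}$. By Fatou's lemma,
$\mE_xM_t\le h(x)$, which is \eqref{e:key}.
\end{proof}

\section{The lifetime of the process}\label{s:life}

\begin{proof}[Proof of Theorem~\ref{t:life}]
Let $-Z_1,-Z_2,\dots$ be the successive negative positions of $X$. The process
rests at $-Z_n$ for a time $Z_n^\alpha S_n$, jumps to a point $Z_nU_n\in D$, and
next leaves $D$ by a jump to
\[
-Z_{n+1}=-Z_nU_nV_n .
\]
This defines $S_n$, $U_n$ and $V_n$. By the strong Markov property and scaling,
the variables $Z_1$ and $S_n,U_n,V_n$, $n\ge1$, are independent. Each $S_n$ is
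exponential with rate $\nu(-1,D)$, each $U_n$ has density
$\alpha(1+u)^{-1-\alpha}$ on $(0,\infty)$, and each $V_n$ has density
\eqref{e:exit}.

\smallskip
\emph{Behavior at the lifetime for $\alpha\ne1$.}
By Proposition~\ref{p:key}, $h(X_t)$ is a nonnegative right-continuous
supermartingale. Almost surely it has a finite left limit at every point of
$(0,\infty]$, so $\ell=\lim_{t\uparrow R_\infty}h(X_t)$ exists and is finite. On
$\{\ell>0\}$ the sequence $Z_n$ has a finite positive limit, and so
$U_nV_n\to1$. For an i.i.d.\ sequence with a density, this event has probability
zero. Hence $\ell=0$ a.s. This means that, as $t\uparrow R_\infty$,
\[
|X_t|\to\infty\quad\text{if }\alpha<1,\qquad X_t\to0\quad\text{if }\alpha>1 .
\]

\emph{Behavior at the lifetime for $\alpha=1$.}
The densities of $U_n$ and $V_n$ are $(1+u)^{-2}$ and
$\pi^{-1}v^{-1/2}(1+v)^{-1}$. Both laws are invariant under taking reciprocals.
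Thus $\log Z_n$ is a random walk with symmetric nondegenerate steps, and such a
walk oscillates between $-\infty$ and $+\infty$ \cite[Section~XII.2]{Fe}. So
$\liminf Z_n=0$ and $\limsup Z_n=\infty$ a.s.

\smallskip
\emph{The lifetime for $\alpha\le1$.}
We have seen that $Z_n\ge1$ for infinitely many $n$. The i.i.d.\ positive
sequence $(S_n)$ is independent of $(Z_n)$, so
$R_\infty\ge\sum_nZ_n^\alpha S_n=\infty$ a.s.

\smallskip
\emph{The lifetime for $\alpha>1$.}
We have $(qh)(X_t)\ge\mathcal C_\alpha|X_t|^{-(\alpha+1)/2}\to\infty$ as
$t\uparrow R_\infty$. But $\int_0^{R_\infty}(qh)(X_t)\dd t$ has expectation
$G(qh)(x)\le h(x)$ and is therefore finite a.s. This forces $R_\infty<\infty$.
\end{proof}

\section{The Hardy inequality}\label{s:hardy}

\begin{proof}[Proof of Theorem~\ref{t:hardy}]
The constants are positive by Lemma~\ref{l:power}. Integrate the inequality
\[
2|u(x)u(y)|\le u(x)^2\frac{h(y)}{h(x)}+u(y)^2\frac{h(x)}{h(y)}
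\]
against the symmetric measure $K_t(x,\mathrm{d}y)\dd x$. This gives
$\langle K_tu,u\rangle\le\int_\R u^2\,(K_th)/h\dd x$, so that
\[
\E[u]\ge\int_\R\frac{u(x)^2}{h(x)}\,\frac{h(x)-K_th(x)}t\dd x,\qquad t>0,
\]
with a nonnegative integrand. By \eqref{e:key}, Fatou's lemma and the
right-continuity of $X$,
\begin{equation}\label{e:lower}
\liminf_{t\downarrow0}\frac{h(x)-K_th(x)}t
\ge\liminf_{t\downarrow0}\mE_x\Big[\frac1t\int_0^t(qh)(X_s)\dd s\Big]\ge q(x)h(x).
\end{equation}
One more application of Fatou's lemma gives $\E[u]\ge\int_\R u^2q\dd x$.
\end{proof}

\begin{remark}\label{r:gen}
Although we did not need it, the derivative computed in \cite[Section~4]{BFS}
follows as well. Let $h_\gamma(x)=|x|^\gamma$ with $\gamma(\alpha-1-\gamma)\ge0$.
For $h_\gamma$, the numerator in \eqref{e:fold} becomes
$(1-t^\gamma)(1-t^{\alpha-1-\gamma})\ge0$. So \eqref{e:key} and \eqref{e:lower}
hold with $h_\gamma$ and $-Lh_\gamma$ in place of $h$ and $qh$, by the same
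proofs.

For $g\in C_c^\infty(\R_*)$, the function $Lg$ is bounded and continuous on
$\R_*$, and the proof of Proposition~\ref{p:key} gives the equality
$\mE_xg(X_{t\wedge R_n})-g(x)=\mE_x\int_0^{t\wedge R_n}Lg(X_s)\dd s$. By
Theorem~\ref{t:life}, $g(X_{R_n})\to0$ on $\{R_\infty<\infty\}$. Hence
$K_tg-g=\int_0^tK_sLg\dd s$. Taking cutoffs $g_m\le h_\gamma$ as before, we get
\[
\limsup_{t\downarrow0}\frac{h_\gamma(x)-K_th_\gamma(x)}t\le
\lim_{m\to\infty}\big(-Lg_m(x)\big)=-Lh_\gamma(x).
\]
Thus $(K_th_\gamma-h_\gamma)/t\to Lh_\gamma$ pointwise on $\R_*$ as $t\downarrow0$.
\end{remark}

\section{The Neumann problem}\label{s:neumann}

\subsection{Dynkin characteristic operator}

Fix $x>0$ and a function $u$ with
$\int_\R|u(y)|(1+|y|)^{-1-\alpha}\dd y<\infty$. Let $\tau_r=\tau_{(x-r,x+r)}$. By
(S3), whenever the integral converges absolutely,
\[
\Lambda(r):=\frac{\mE_xu(Y_{\tau_r})-u(x)}{\mE_x\tau_r}
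=\A\int_{|z|>r}\frac{u(x+z)-u(x)}{|z|(z^2-r^2)^{\alpha/2}}\dd z .
\]
The next lemma is Kwa\'snicki's \cite[Lemma~3.3]{Kw}. We include a proof for
completeness.

\begin{lemma}\label{l:pv}
If $\Lambda(r)$ has a finite limit as $r\downarrow0$, then the principal value
$Lu(x)$ exists and equals this limit.
\end{lemma}

\begin{proof}
Consider the probability measures
\[
\mu_\varepsilon(\mathrm{d}r)=\tfrac2\pi\sin\tfrac{\pi\alpha}2\;
\varepsilon^{2-\alpha}r^{-1}(r^2-\varepsilon^2)^{\alpha/2-1}
\ind_{\{r>\varepsilon\}}\dd r,\qquad\varepsilon>0 .
\]
For $z>\varepsilon$, the substitution
$v=(1-\varepsilon^2/r^2)/(1-\varepsilon^2/z^2)$ leads to a beta integral and gives
$\int_\varepsilon^z(z^2-r^2)^{-\alpha/2}\mu_\varepsilon(\mathrm{d}r)=z^{-\alpha}$.
By Fubini's theorem, $\Lambda$ is $\mu_\varepsilon$-integrable and
\[
\int\Lambda\dd\mu_\varepsilon=\int_{|y-x|>\varepsilon}(u(y)-u(x))\nu(x,y)\dd y .
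\]
For $\varepsilon<\delta$ we have
$\mu_\varepsilon\le(\varepsilon/\delta)^{2-\alpha}\mu_\delta$ on
$(\delta,\infty)$. So $\int_{r>\delta}(1+|\Lambda|)\dd\mu_\varepsilon\to0$ as
$\varepsilon\downarrow0$, for every $\delta>0$. Hence
$\int\Lambda\dd\mu_\varepsilon\to\Lambda(0+)$.
\end{proof}

\subsection{The \texorpdfstring{$0$}{0}-potential}

\begin{proof}[Proof of Theorem~\ref{t:neumann}]
The function $qh$ is positive and continuous on $\R_*$, so $|f|\le c\,qh$ for some
constant $c$. By Proposition~\ref{p:key},
\[
|u|\le G|f|\le ch<\infty\qquad\text{on }\R_* .
\]
In particular, $\int_\R|u(y)|(1+|y|)^{-1-\alpha}\dd y<\infty$. For a stopping time
$T\le R_1$, the strong Markov property gives
\begin{equation}\label{e:smp}
u(x)=\mE_x\int_0^Tf(X_t)\dd t+\mE_xu(X_T),
\end{equation}
and both terms converge absolutely because $G|f|(x)<\infty$.

For $x<0$ take $T=R_1$. Multiplied by $\nu(x,D)$, \eqref{e:smp} reads
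\[
\nu(x,D)u(x)=f(x)+\int_Du(y)\nu(x,y)\dd y,
\]
that is, $\mathcal N_{\alpha/2}u(x)=f(x)$.

For $x>0$ take $T=\tau_r$ with $r<x$. Then $X=Y$ on $[0,T]$, and \eqref{e:smp}
yields
\[
|\Lambda(r)+f(x)|\le\sup_{|y-x|<r}|f(y)-f(x)|\to0\qquad\text{as }r\downarrow0 .
\]
By Lemma~\ref{l:pv}, $(-\Delta)^{\alpha/2}u(x)=f(x)$.
\end{proof}

\begin{remark}
Constants solve the homogeneous problem, so uniqueness requires a side
condition. In fact, \emph{$Gf$ is the only solution that is continuous on $\R_*$
and bounded in absolute value by a multiple of $h$.}

By scaling, $Gf(\pm k)=k^\alpha\mE_{\pm1}\int_0^{R_\infty}f(kX_t)\dd t$ for $k>0$.
So $Gf$ is continuous, by dominated convergence with a multiple of $qh$ as the
majorant. Let $v$ be the difference of two solutions in the stated class, and let
$w(x)=1+|x|^{\alpha-1}$. Then $Lw=0$ by the formula in Remark~\ref{r:gen}, and
$v/w\to0$ at $0$ and at $\pm\infty$. If $a=\sup v/w>0$, then $aw-v\ge0$ vanishes
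at some $x\ne0$. As $L(aw-v)(x)=0$, we get $v=aw$ on $D$, a contradiction. Hence
$v\le0$, and likewise $-v\le0$.
\end{remark}

\end{document}
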